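\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ACK}{\ensuremath{\mathsf{ACKERMANN}}}
\newcommand{\TOWER}{\ensuremath{\mathsf{TOWER}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\napprox}{\not\approx}
\newcommand{\nxt}{\operatorname{next}}

\title{Tree Automata with Global and Brother Constraints: \ACK-Completeness of Emptiness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that emptiness is \ACK-complete for tree automata that combine global equality and disequality constraints with tests between brother subterms. Bargu\~n\'o, Creus, Godoy, Jacquemard, and Vacher showed this problem decidable by means of Higman's lemma and asked for its precise complexity, the known lower bound being \EXP. Our lower bound is a reduction from counter machines with resets, and it needs only one global constraint.

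The upper bound adapts the profile method that Cantone and Ursino used for Boolean set theory with Cartesian products. From a stock of representatives of suitable profiles we rebuild an accepting run so that it has boundedly many different subterms of each height. Dickson's lemma, in a dimension linear in the number of states, then suffices to bound the run. Without equality tests between brothers, the same argument places emptiness in \TOWER{} and bounds the smallest accepted term by a tower of exponentials whose height is linear in the number of global equalities. This dependence is optimal.
\end{abstract}

\noindent\textbf{Keywords:} tree automata; global constraints; brother constraints; keys; emptiness; profiles; \ACK-completeness.

\section{Introduction}
A finite tree automaton cannot compare subterms of its input. We are concerned with the emptiness problem for automata that have been given two means of doing so. A \emph{brother test} is attached to a transition and requires two children of the current position to carry equal, or different, subterms. A \emph{global constraint}
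\[
 q\approx q'\qquad\text{or}\qquad q\napprox q'
\]
makes the same requirement of any two distinct positions in states $q$ and $q'$, wherever they lie. In particular, $q\napprox q$ is a \emph{key}: no subterm may be reached twice in state $q$.

Brother tests were introduced by Bogaert and Tison~\cite{BT}, and global constraints by Filiot, Talbot, and Tison~\cite{FTT}. The latter authors showed that emptiness is \EXP-complete when only global equalities occur, and in $\mathsf{NEXPTIME}$ when only global disequalities between distinct states occur. Bargu\~n\'o, Creus, Godoy, Jacquemard, and Vacher established decidability for arbitrary global constraints~\cite{B10}, and then for their combination with brother tests~\cite{B13}. Their pumping argument rests on Higman's lemma. They left open the precise complexity of emptiness and the possibility of avoiding that lemma. To our knowledge, \EXP-hardness has remained the best lower bound, and no primitive recursive upper bound has been obtained even for global constraints alone.

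We determine the complexity of the combined model and bound that of the model of~\cite{B10}. Throughout, subterms are compared syntactically.

\begin{theorem}[Main result]\label{thm:main}
Emptiness for tree automata with global and brother constraints is \ACK-complete. It is \ACK-hard already when all symbols have arity at most two, all brother tests are equalities, and the global constraint is a single key.
\end{theorem}

\begin{theorem}[No brother equalities]\label{thm:tower}
For automata without equality tests between brothers, emptiness belongs to \TOWER. If such an automaton $\A$ is normalized (Section~\ref{sec:normal}), has $k$ global equality atoms, and accepts a term, then it accepts one of size at most $\exp_{O(k+1)}(|\A|)$. A tower of height $\Omega(k)$ is necessary.
\end{theorem}

For the lower bound, brother equalities force all positions at one depth to carry the same term. The numbers of these positions in the various states serve as counters, and a key allows at most one position per level to leave a counter.

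For the upper bounds, we take our starting point from the recent decision procedure of Cantone and Ursino for Boolean set theory with the ordered Cartesian product~\cite{CU}. They classify elements by \emph{profiles}, keep a sufficiently large stock of elements of each profile, and use injectivity of pairing to ensure that the pairs built from the stock are new. Related constructions occur in the theory of negative set constraints~\cite{CP}. In our setting a profile must count positions, so there are infinitely many profiles, and keys prevent us from duplicating elements. Moreover, a profile may have many terms that are all subterms of one another, in which case a term built on one of them need not be new. We therefore collect representatives one height at a time, with decreasing thresholds. The resulting bound on the number of subterms of each height is the main step of the proof. It allows us to replace the simultaneous pumping of~\cite{B10,B13} by pumping along single paths.

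After the preliminaries, Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:profiles} treats automata without global equalities, and Section~\ref{sec:equalities} reduces the general case to this one. We close with the questions that remain.

\section{Automata, semantics, and preliminaries}

\subsection{Syntax and semantics}
Terms are finite and are built over a finite ranked alphabet. A position $p$ of a term $t$ \emph{carries} the subterm $t|_p$, and the height of $p$ is that of $t|_p$. Constants have height $0$. The size $|t|$ is the number of positions of $t$.

An automaton is a tuple $\A=(Q,\Sigma,\Delta,Q_f,C)$ with states $Q$, alphabet $\Sigma$, and final states $Q_f$. Its transitions have the form $f(q_1,\dots,q_n)\xrightarrow{\varphi}q$, where $\varphi$ is a conjunction of brother tests $i\approx j$ and $i\napprox j$. A \emph{run} on $t$ assigns to each position a transition for its symbol. The target of this transition is the \emph{state} of the position. Its arguments must be the states of the children, and its tests must hold for the terms that the children carry.

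The global constraint $C$ is a Boolean combination of the following atoms.
\begin{itemize}
\item $q\approx q'$ and $q\napprox q'$: any two distinct positions in states $q$ and $q'$ carry equal, respectively different, terms.
\item $\sum_q\alpha_q|q|+\sum_q\beta_q\|q\|\ge\gamma$, with coefficients in $\N$. Here $|q|$ counts the positions in state $q$, and $\|q\|$ counts the different terms they carry.
\end{itemize}
A run is \emph{accepting} if its root state is final and it satisfies $C$. The emptiness problem asks whether $\A$ has no accepting run. We write $|\A|$ for the length of the description of $\A$, and assume that it is at least two and at least every arity.

\subsection{Normalization of global constraints}\label{sec:normal}
An automaton is \emph{normalized} if $C$ is a conjunction of atoms $q\approx q'$ and $q\napprox q'$. Such a normal form is also used in~\cite{B10,B13}. We recall a construction in order to record its cost.

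\begin{lemma}[Normalization]\label{lem:normal}
From $\A$ one can compute in elementary time a list of normalized automata whose languages have the language of $\A$ as their union. No brother test is introduced.
\end{lemma}
\begin{proof}
Let $\gamma^*$ exceed all constants in $C$. The truth of $C$ depends only on the truth values of its comparison atoms and on the numbers $|q|$ and $\|q\|$ truncated at $\gamma^*$. We build one automaton for each choice of these data that satisfies $C$, by adding finite information to the states.

The truncated numbers $|q|$ are computed bottom-up. The automaton can also guess the positions of finitely many markers and check that each marker is placed exactly once. To falsify $q\approx q'$, it marks two distinct positions in states $q$ and $q'$, and we impose $\napprox$ between the states bearing the two markers. An atom $q\napprox q'$ is falsified in the same way, using $\approx$. To obtain $\|q\|\ge r$, it marks $r$ distinct positions in state $q$, with $\napprox$ between different markers. To obtain $\|q\|\le r$, it gives each position in state $q$ one of $r$ colours, with $\approx$ between states of the same colour. Finally, each comparison atom chosen to be true is imposed on all copies of its states.
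\end{proof}

\subsection{Fast-growing functions and bad sequences}
Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$, where the exponent denotes iteration. Let $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Following Schmitz~\cite{Sz}, \ACK{} consists of the problems decidable in time $F_{p(n)}(p(n))$ for a primitive recursive $p$, and \TOWER{} of those decidable in time $\exp_{p(n)}(1)$ for an elementary $p$. Both classes are closed under complement. Hardness for \ACK{} refers to primitive recursive many-one reductions.

The value $F_k(x)$ is monotone in $k$ and $x$ and exceeds $x$. Also $F_2(x)\ge x^2$, and each elementary function is bounded on $x\ge2$ by some $F_c$. Thus, on $x\ge 2$, a fixed composition of elementary functions and functions below $F_k$ is below $F_{k+O(1)}$. All constants hidden by $O$ are absolute.

Vectors in $\N^d$ are ordered componentwise, and $|x|$ is the sum of the components of $x$. A sequence $x_0,x_1,\dots$ is \emph{bad} if $x_i\le x_j$ holds for no $i<j$. The next lemma is a version of the known bounds for Dickson's lemma~\cite{FFSS}. We include a proof because we need uniformity in $d$.

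\begin{lemma}[Length of bad sequences]\label{lem:bad}
If $x_0,\dots,x_{\ell-1}$ is a bad sequence in $\N^d$ with $|x_j|\le F_k^j(n)$ for all $j$, then $F_k^\ell(n)\le F_{k+d}(n)$.
\end{lemma}
\begin{proof}
A \emph{box} of dimension $r$ is a subset of $\N^d$ obtained by prescribing $d-r$ coordinates. Before step $j$ we hold a list of boxes covering the vectors that lie above none of $x_0,\dots,x_{j-1}$. The first list consists of $\N^d$. At step $j$, choose a listed box containing $x_j$, say of dimension $r$. Replace it by the boxes that also prescribe, for one of its free coordinates $i$, a value below $x_j(i)$. There are at most $|x_j|$ of these, and the covering property persists.

Put $y_j=F_k^j(n)$. If the list before step $j$ has $c_i$ boxes of dimension $i$, let
\[
 \Phi_j=F_{k+d}^{c_d}\circ\dots\circ F_{k+1}^{c_1}\circ F_k^{c_0}(y_j).
\]
For $r=0$ we have $\Phi_{j+1}=\Phi_j$. For $r>0$, put $c=c_0+\dots+c_{r-1}$ and $z=F_{k+r-1}^{c_{r-1}}\circ\dots\circ F_k^{c_0}(y_j)$, so that $z\ge y_j+c$. The step replaces the inner value $F_{k+r}(z)$ of $\Phi_j$ by at most
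\[
 F_{k+r-1}^{y_j+c+1}(y_j)\le F_{k+r-1}^{z+1}(z)=F_{k+r}(z).
\]
Hence $y_\ell\le\Phi_\ell\le\Phi_0=F_{k+d}(n)$.
\end{proof}

If $n\ge a\ge2$, then $na^j\le F_2^j(n)$. Therefore a bad sequence of length $\ell$ in $\N^d$ satisfies
\begin{equation}\label{eq:geom}
 \bigl(\,|x_j|\le na^j\text{ for all }j\,\bigr)\quad\Longrightarrow\quad na^\ell\le F_{d+2}(n).
\end{equation}

\subsection{The source reachability problem}
A \emph{reset machine} has finitely many control states, counters, and instructions $(p,\mathit{op},p')$. The operation $\mathit{op}$ increments a counter, decrements it, or resets it to zero. Counters may not become negative. Given a machine and control states $p_0,p_f$, the question is whether some computation leads from $p_0$, with all counters zero, to $p_f$, with arbitrary counter values. This coverability problem is \ACK-hard~\cite{Sn}; see also~\cite{Sz}.

\section{Binary branching and proof of \ACK-hardness}\label{sec:lower}
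Fix a reset machine. Our alphabet has a constant $o$ and a binary symbol $\delta$ for each instruction. The states are the control states, the counters, an idle state $\iota$, and a key state $\kappa$. The only final state is $p_f$, and the global constraint is $\kappa\napprox\kappa$. The constant has the transitions $o\to p_0$, $o\to\iota$, and $o\to\kappa$. For an instruction $\delta=(p,\mathit{op},p')$ and each counter $c$ we have the following transitions, all with the test $1\approx2$:
\begin{align*}
 \delta(p,c)&\to p' &&\text{if $\mathit{op}$ decrements $c$},\\
 \delta(p,\iota)&\to p' &&\text{if $\mathit{op}$ is not a decrement},\\
 \delta(c,\iota)&\to c &&\text{if $\mathit{op}$ does not reset $c$},\\
 \delta(\kappa,\iota)&\to c &&\text{if $\mathit{op}$ increments $c$},\\
 \delta(\iota,\iota)&\to\iota,\quad \delta(\iota,\iota)\to\kappa.
\end{align*}
By the brother tests, a term admitting a run has the form $t_\ell$, where $t_0=o$ and $t_j=\delta_j(t_{j-1},t_{j-1})$. The positions at depth $\ell-j$ are exactly those carrying $t_j$. Let $x_j(c)$ be the number of them in state $c$.

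\begin{lemma}[Soundness of the reduction]\label{lem:sound}
If $t_\ell$ is accepted, then $\delta_1,\dots,\delta_\ell$ is a computation from $p_0$ to $p_f$.
\end{lemma}
\begin{proof}
Control states occur precisely on the leftmost branch, where they describe a path from $p_0$ to $p_f$. Let $y_j(c)$ be the value of $c$ after $j$ instructions, computed in $\mathbb Z$. We show by induction that $y_j(c)\ge x_j(c)$, so that no counter becomes negative. For $j=0$ both sides vanish.

If $\delta_j$ decrements $c$, then $x_j(c)=x_{j-1}(c)-1$. If it increments $c$, the key allows at most one use of $\delta_j(\kappa,\iota)\to c$ at this depth, so $x_j(c)\le x_{j-1}(c)+1$. If it resets $c$, no transition for $\delta_j$ has target $c$, so $x_j(c)=0$. Otherwise $x_j(c)=x_{j-1}(c)$. Each case preserves the inequality.
\end{proof}

\begin{lemma}[Completeness of the reduction]\label{lem:complete}
If $\delta_1,\dots,\delta_\ell$ is a computation from $p_0$ to $p_f$, then $t_\ell$ is accepted.
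\end{lemma}
\begin{proof}
Let $y_j$ be the counter values. We construct the run downwards, following the computation on the leftmost branch and maintaining $x_j\le y_j$. At the root $x_\ell=0$. When $\delta_j$ increments $c$ and $x_j(c)>0$, one position in state $c$ uses $\delta_j(\kappa,\iota)\to c$. All other positions in a counter state pass that state to their left child.

For an increment this gives $x_{j-1}(c)=\max(x_j(c)-1,0)\le y_{j-1}(c)$. For a decrement it gives $x_{j-1}(c)=x_j(c)+1\le y_{j-1}(c)$. For a reset, $x_j(c)\le y_j(c)=0$, so the missing transition is not needed and $x_{j-1}(c)=0$. Finally $x_0\le y_0=0$, so every leaf has a transition. The state $\kappa$ occurs at most once at each depth, and the key holds.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
The automaton is computable in polynomial time. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, it accepts a term exactly when $p_f$ is reachable.
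\end{proof}

\section{Profiles and the size of irreducible runs}\label{sec:profiles}
In this section $\A$ is normalized and has no global equality atom. It has $d$ states, and its arities are at most $a\ge2$. Our bounds will not depend on the number of symbols or transitions. A symbol is \emph{tying} if some transition for it has an equality test.

\begin{definition}
An accepting run is \emph{irreducible} if no accepting run on a smaller term uses every transition at most as often as it does.
\end{definition}

\begin{proposition}[Size of irreducible runs]\label{prop:core}
The term of an irreducible run has size at most $F_{2d+O(1)}(a)$. If tying symbols can occur only at the root of an accepted term, its size is bounded by an elementary function of $a+d$.
\end{proposition}

We shall assemble new runs from distinct positions of an old run, each retaining its transition. Such a construction preserves the global disequalities whenever
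\begin{equation}\label{eq:reflect}
 \text{positions carrying equal terms in the new run did so in the old one.}
\end{equation}

\subsection{Bundles and their profiles}
Positions joined by brother equalities must be modified together. Given a run on $t$, we therefore partition the positions into a tree of \emph{bundles}. The root alone forms a bundle. Suppose that the positions of a bundle $X$ carry $f(s_1,\dots,s_n)$. The children of $X$ are the sets
\[
 XI=\{pi:p\in X,\ i\in I\}.
\]
If $f$ is tying, $I$ ranges over the classes of indices with equal terms $s_i$. Otherwise it ranges over single indices. All positions of a bundle carry one term, so a bundle has a term and a height. Its \emph{profile} $v(X)\in\N^d$ counts its positions in each state.

Fix an irreducible run on $t$, and let $b$ be the largest size of a bundle. Let $L$ be the greatest length of a bad sequence in $\N^d$ with $|x_j|\le\min(a^j,b)$. Put
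\begin{equation}\label{eq:constants}
 D=a^{L+1},\qquad T=(D+1)^d,\qquad R=D(T+1)^{T+1}.
\end{equation}
By~\eqref{eq:geom}, $D\le F_{d+2}(a)$, and hence $R\le F_{d+O(1)}(a)$. The \emph{type} of a bundle is its profile with every component truncated at $D$. There are at most $T$ types. For a set $W$ of types, a bundle is \emph{$W$-free} if neither it nor any descendant has a type in $W$.

\subsection{Representatives and the bound on width}

\begin{lemma}[Stock of representatives]\label{lem:stock}
There are a set $W$ of types, sets $S_h$ of at most $R-D$ terms each, and, for every $w\in W$, a family of $D$ bundles of type $w$ with different terms, called its \emph{representatives}, such that:
\begin{enumerate}[label=(\alph*)]
\item the term of a representative of height $h$ is not in $S_h$;
\item the term of a bundle of height $h$ is in $S_h$ if that bundle is $W$-free or lies strictly below a representative.
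\end{enumerate}
\end{lemma}
\begin{proof}
Put $K_T=D$ and $K_i=TK_{i+1}+D$ for $i<T$. These numbers decrease with $i$, and $TK_0\le R-D$.

Start with $W=\varnothing$ and visit the heights $h=0,1,2,\dots$ in turn. At height $h$, repeat the following step while it is possible. Choose a type $w$ and $K_{|W|}$ bundles with different terms that have type $w$, have height $h$, and are $W$-free. Record them as candidates for $w$, and add $w$ to $W$. Let $W_h$ be the value of $W$ on leaving height $h$, and let $S_h$ consist of the terms of the $W_h$-free bundles of height $h$. Since no further step was possible,
\[
 |S_h|\le TK_{|W_h|}.
\]

If $w$ was added at height $h$ when $|W|=i$, then $|W_h|\ge i+1$. At least $K_i-TK_{i+1}=D$ of its candidates therefore have terms outside $S_h$. We take $D$ of these as representatives, which gives (a).

A bundle that is free for the final set $W$ is $W_h$-free. A representative of height greater than $h$ was free for a set containing $W_h$, so its descendants are $W_h$-free as well. This gives (b).
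\end{proof}

Thus the term of a representative is neither a subterm of a $W$-free bundle nor a proper subterm of a representative. This makes the terms that we now build on the representatives new.

\begin{lemma}[Bounded width]\label{lem:width}
There is an irreducible run on a term $t'$ with $|t'|=|t|$ that has at most $R$ different subterms of each height.
\end{lemma}
\begin{proof}
Take $W$ from Lemma~\ref{lem:stock}. Let $U$ be the set of bundles that are not $W$-free, although neither they nor any of their ancestors have a type in $W$. Every member of $U$ has a child that is not $W$-free.

We build the run recursively. A \emph{call} $(X,\delta)$ consists of a bundle $X$ and a nonzero vector $\delta\le v(X)$. It returns a term with $|\delta|$ runs on it, of which $\delta(q)$ have root state $q$. The roots of these runs are the \emph{outputs} of the call. The first call consists of the root bundle and its profile. In every later call, $X$ is a child of a member of $U$. Exactly one of three cases therefore applies.
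\begin{enumerate}[label=(\roman*)]
\item $X$ is $W$-free. Return its term, and copy the runs below $\delta(q)$ of its positions in state $q$, for each $q$.
\item The type of $X$ is in $W$. Do the same with a representative of that type whose term has not yet been chosen.
\item $X\in U$. Among the bundles $Y\in U$ at or below $X$ with $v(Y)\ge\delta$, choose one of least height. Choose $P\subseteq Y$ with $\delta(q)$ positions in each state $q$. For every child $YI$, make a call whose vector counts the states of $\{pi:p\in P,\ i\in I\}$. Join the results using the symbol of $Y$ and the transitions at $P$.
\end{enumerate}

\emph{The construction is defined.} Consider successive calls of kind (iii) along a branch, with vectors $\delta_j$ and chosen bundles $Y_j$. We have $|\delta_j|\le\min(a^j,b)$. If $\delta_i\le\delta_j$ with $i<j$, then $Y_j$ would have been a lower choice than $Y_i$. The sequence is thus bad and has length at most $L$. Consequently there are fewer than $D$ calls, and their vectors have components at most $D$. In case (ii), an unused representative is therefore available, and its profile is at least $\delta$.

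\emph{No position is used twice.} Different calls of kind (iii) choose different members of $U$. The subtrees copied in case (i) are pairwise disjoint and avoid $U$. Those copied in case (ii) are pairwise disjoint by Lemma~\ref{lem:stock}. They also avoid $U$ and the subtrees of case (i), because their roots have types in $W$.

\emph{The run is accepting.} Let $t'$ be the resulting term. We claim that a term returned in case (ii) or (iii) is carried in $t'$ only by the outputs of that call.

First let $s$ be returned in case (ii). By Lemma~\ref{lem:stock}, no other copied position carries $s$. Every call of kind (iii) has a call of kind (ii) below it, so its term properly contains the term of a representative, which $s$ does not. This proves the claim for $s$. Next let $p$ be an output of a call of kind (iii), and let $p'$ carry the same term. Choose an address $u$ such that $pu$ is an output of a call of kind (ii). Then $p'u$ is an output of that same call. The parents of the outputs of a call are outputs of its parent call, so $p$ and $p'$ are outputs of one call.

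Positions of $t'$ with equal terms are therefore both copied, or come from a single bundle. This gives~\eqref{eq:reflect}. Brother tests at copied positions are unaffected. In case (iii), children subject to an equality test belong to the same child bundle and receive the same term. Children subject to a disequality test belong to different calls. They retain their old terms if both calls are of kind (i), and are separated by the claim otherwise.

By irreducibility, the new run has the same size and the same transition counts as the old one, so it too is irreducible. The outputs of calls of kinds (ii) and (iii) carry fewer than $D$ terms altogether. Any other position of height $h$ carries a term in $S_h$.
\end{proof}

From now on we replace $t$ by $t'$, keeping the number $R$. Bundles and profiles refer to the new run. Call a bundle \emph{secondary} if it has a sibling bundle of at least the same height.

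\begin{lemma}[Secondary bundles]\label{lem:secondary}
If $X$ is secondary, any downward path from $X$ contains fewer than $R+a$ further bundles $Y$ with $v(Y)\ge v(X)$.
\end{lemma}
\begin{proof}
Suppose there are $R+a$ such bundles. Their terms are different. For each $Y$, let $s_Y$ be the term of the parent of $X$, with the term of $Y$ put at the indices belonging to $X$. The terms $s_Y$ are different, and they have the same height because $X$ is secondary. At most $R$ of them occur in $t$. At most $a-1$ of the bundles $Y$ have the same term as a sibling of $X$. Choose $Y$ outside both exceptions.

Take an injection $X\to Y$ that preserves states, and replace the run below each position of $X$ by the run below its image. The proper ancestor bundles of $X$ acquire terms that contain $s_Y$. These terms do not occur in $t$, and they differ from one ancestor bundle to the next. All other surviving positions keep their terms, so~\eqref{eq:reflect} holds. Equality tests are preserved because whole bundles were changed. Disequality tests hold at the parent of $X$ by the choice of $Y$, and at higher ancestors because the changed child is new. The result contradicts irreducibility.
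\end{proof}

\subsection{Layers and the bound on size}
We use the Strahler number (see~\cite{ELS}) in the tree of bundles. A leaf has number $0$. If the largest number among the children of a bundle is $\sigma$, the bundle has number $\sigma$ when exactly one child attains it, and $\sigma+1$ otherwise. This number depends only on the term of the bundle. \emph{Layer $\sigma$} consists of the subterms of $t$ with number $\sigma$, and of the positions carrying them.

Define
\[
 g(M)=M+F_{d+2}(aM),\qquad G(M)=g^{2aM}(M).
\]
For $M\ge a$ we have $G(M)\le F_{d+O(1)}(M)$.

\begin{lemma}[Size of a layer]\label{lem:layer}
Let $M$ be $a$ plus the number of positions in layers above $\sigma$, and let $M'$ be $M$ plus the number of positions in layer $\sigma$. Then $M'\le G(M)$. If tying symbols occur only at the root, then $M'\le M^{3d+6}$.
\end{lemma}
\begin{proof}
A term $s$ of layer $\sigma$ has at most one child term in that layer, which we denote by $\nxt(s)$. Call a term of the layer an \emph{entry} if it is $t$ or a child of a term in a higher layer. Call it \emph{marked} if it is an entry or has two preimages under $\nxt$. There are at most $aM$ entries. Every term without a preimage is an entry, and a forest has no more branching nodes than leaves. Hence at most $2aM$ terms are marked.

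The layer splits into at most $2aM$ \emph{blocks} $s_0,s_1,\dots,s_{\ell-1}$, in which $s_0$ is marked and each $s_{j+1}=\nxt(s_j)$ is unmarked. Every occurrence of $s_{j+1}$ is then a child of an occurrence of $s_j$. Let $V(s)\in\N^d$ count, state by state, all positions carrying $s$.

We claim that $V(s_0),\dots,V(s_{\ell-1})$ is bad. Otherwise $V(s_i)\le V(s_j)$ for some $i<j$. Replace the run below each occurrence of $s_i$ by the run below a separate occurrence of $s_j$ in the same state. All occurrences of $s_i,\dots,s_{j-1}$ in the old run are discarded. Call the other subterms of $t$ \emph{surviving}. A retained position that carried $s$ now carries $\theta(s)$, where $\theta$ replaces every occurrence of $s_i$ by $s_j$.

The map $\theta$ is injective on surviving terms, by induction on the size of the image. Indeed, it preserves their root symbols. Each child of a surviving term is either $s_i$, whose image is $\theta(s_j)$, or a surviving term other than $s_j$. Equal images of children therefore come from equal children. It follows that all brother tests and all global disequalities are preserved. This contradicts irreducibility and proves the claim.

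Now list the blocks by decreasing height of their first terms. Let $m$ be $M$ plus the number of positions in the blocks preceding a given block. Every parent of an occurrence of its first term has already been counted, so $|V(s_j)|\le am\cdot a^j$. By~\eqref{eq:geom}, the block has at most $am\cdot a^\ell\le F_{d+2}(am)$ positions. Adding it changes $m$ to at most $g(m)$, whence $M'\le G(M)$.

Finally, suppose that tying symbols occur only at the root. Every other position then has at most one child in its own layer. Apart from the root, layer $\sigma$ is covered by at most $aM$ downward paths, so $|V(s)|\le aM$ throughout the layer. A block has at most $(aM+1)^d$ terms, and
\[
 M'\le M+2(aM)^2(aM+1)^d\le(2aM)^{d+2}\le M^{3d+6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $\sigma$ be the Strahler number of $t$. Let $M_j$ be $a$ plus the number of positions in layers above $\sigma-j$. Then $M_0=a$, $M_{j+1}\le G(M_j)$, and $|t|\le M_{\sigma+1}$.

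Descend from the root through its layer. If that layer is not layer $0$, its last bundle has two children in the next layer, and at least one of them is secondary. Continuing from that child, we obtain secondary bundles $Y_1,\dots,Y_\sigma$ on one path, with $Y_j$ in layer $\sigma-j$. In particular $|v(Y_j)|\le M_{j+1}$.

Let $\lambda_j$ be the greatest length of a nondecreasing subsequence of $v(Y_j),\dots,v(Y_\sigma)$ that starts at $v(Y_j)$. Lemma~\ref{lem:secondary} gives $\lambda_j\le R+a$. If $i<j$ and $v(Y_i)\le v(Y_j)$, then $\lambda_i>\lambda_j$. The vectors $z_j=(v(Y_j),\lambda_j)$ thus form a bad sequence in $\N^{d+1}$.

Choose $k=d+O(1)$ with $F_k(x)\ge G(x)+R+a$ for all $x\ge a$. Then $M_{j+1}$ and $|z_j|$ are both at most $F_k^{j+1}(a)$. Applying Lemma~\ref{lem:bad} with $n=F_k^2(a)$, we obtain
\[
 |t|\le F_k^{\sigma+2}(a)\le F_{k+d+1}\bigl(F_k^2(a)\bigr)\le F_{k+d+2}(a).
\]

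If tying symbols can occur only at the root, every bundle of every accepting run has at most $a$ positions. Then $L\le(a+1)^d$, so $R$ is elementary in $a+d$ by~\eqref{eq:constants}. As the $z_j$ are distinct, $\sigma\le(R+a)(a+1)^d$. The second part of Lemma~\ref{lem:layer} now gives $|t|\le a^{(3d+6)^{\sigma+1}}$.
\end{proof}

\section{Global equalities and the upper bounds}\label{sec:equalities}
Let $\A$ be any normalized automaton, with arities at most $a\ge2$ and with $k$ global equality atoms. Fix an accepting run on a term $t$ of least size. An atom $q\approx q'$ is \emph{active} if both states occur in this run. All positions in either state then carry a single term, the \emph{pivot} of the atom.

List the height of $t$, the heights of the pivots, and $-1$ as
\[
 h_0>h_1>\dots>h_{r+1}=-1,\qquad r\le k.
\]
Let $N_i$ count the positions of height greater than $h_i$. Thus $N_0=0$ and $N_{r+1}=|t|$. We bound these numbers in succession. The subterms of small height will be treated as constants, which explains why Proposition~\ref{prop:core} had to be independent of the alphabet and to respect transition counts.

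\begin{lemma}[Between two pivots]\label{lem:phase}
For each $i\le r$ there is a normalized automaton $\hat\A$, without global equalities, that has an irreducible run of size at least $N_{i+1}-N_i$. It has at most $3|Q|+1$ states and arities at most $a(N_i+1)$. If $\A$ has no brother equality, tying symbols of $\hat\A$ can occur only at the root.
\end{lemma}
\begin{proof}
Write $h=h_i$ and $h'=h_{i+1}$. Call a position \emph{upper} if its height exceeds $h$, \emph{lower} if its height is at most $h'$, and \emph{middle} otherwise. The \emph{cut positions} $p_1,\dots,p_c$ are the non-upper positions with no non-upper proper ancestor. We have $c\le a(N_i+1)$.

Let $u_j$ be $t|_{p_j}$, with each maximal subterm of height at most $h'$ replaced by a new constant naming that subterm. Put $\hat t=\#(u_1,\dots,u_c)$, where $\#$ is a new symbol. Give each non-root position of $\hat t$ its old state together with a colour determined by its old height. The colour is \emph{top} for height $h$, \emph{tall} for heights in $[h',h)$, and \emph{short} otherwise. Only cut positions can have the colour top. Give the root a new, final state.

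The transitions of $\hat\A$ are just those occurring in this labelling. At middle positions they inherit their brother tests. The root transition tests $j\approx j'$ when $u_j=u_{j'}$, and $j\napprox j'$ otherwise. The global constraint contains all coloured copies of the disequalities of $\A$. It also imposes $\napprox$ between every top state and every tall or short state. The labelling is an accepting run of size at least $N_{i+1}-N_i$.

Suppose it is not irreducible, and take a witnessing run on a smaller term $\hat t'$. Its root transition is the same. Substitute its $c$ principal subterms at the cut positions of $t$. Expand each new constant using the old subrun of a separate position that had the same transition, as the transition counts permit. We obtain a labelled term $t'$ with $|t'|<|t|$. Call its positions upper, middle, or lower according to their origin. We show that the labelling is an accepting run, contrary to the choice of $t$.

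\emph{Non-upper positions.} If $h'\ge0$, every transition at a middle position has a tall argument, and every tall new constant names a term of height $h'$. By induction, the middle positions of $t'$ have height greater than $h'$. This also holds when $h'=-1$. The expansion of constants is therefore injective on the proper subterms of $\hat t'$, and middle positions never carry the same term as lower ones. Brother tests and disequalities among middle positions follow from those of $\hat\A$. Among lower positions they are inherited from the old run.

\emph{Upper positions.} Each upper position has a cut position of colour top below it. By the added disequalities, the term now at such a cut position is not a proper subterm of the term at any non-upper position. Hence upper and non-upper positions carry different terms in $t'$, as they do in $t$. The root tests of $\hat\A$ preserve exactly the equalities between cut positions. By induction, two positions that are each upper or cut carry equal terms in $t'$ if and only if they do in $t$. This verifies the remaining brother tests and disequalities.

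\emph{Global equalities.} No new state of $\A$ occurs, so inactive atoms remain true. If a pivot has height at least $h$, the states of its atom occur in $t'$ only at their old upper or cut positions. We have just seen that their equalities are preserved. Every other pivot has height at most $h'$. The states of its atom then occur only at lower positions, whose terms are unchanged.
\end{proof}

\begin{proof}[Upper bounds in Theorems~\ref{thm:main} and~\ref{thm:tower}]
For a normalized automaton, Lemma~\ref{lem:phase} and Proposition~\ref{prop:core} give
\[
 N_{i+1}+|\A|\le F_{m}\bigl(N_i+|\A|\bigr),\qquad m=6|Q|+O(1).
\]
There are at most $|\A|+1$ steps, so a smallest accepted term satisfies
\[
 |t|\le F_{m+1}(|\A|).
\]
Emptiness is decided by inspecting all terms and runs up to this size. Together with Lemma~\ref{lem:normal}, this places the general problem in \ACK.

Without brother equalities, the second part of Proposition~\ref{prop:core} replaces $F_m$ by a fixed elementary function. At most $k+1$ steps then give $|t|\le\exp_{O(k+1)}(|\A|)$. The same search, after normalization, places the problem in \TOWER.
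\end{proof}

The following example proves the last assertion of Theorem~\ref{thm:tower}.

\begin{example}[A tower is necessary]\label{ex:tower}
Take binary symbols $f,g$, a unary symbol $e$, and a constant $z$. The transitions are $z\to w$, $e(w)\to w$, $z\to r_k$, and, for $i<k$ and $x,y\in\{\alpha_i,\kappa_i\}$,
\[
 e(x)\to r_i,\quad f(x,y)\to\alpha_i,\quad f(\beta_i,\beta_i)\to\kappa_i,\quad f(\beta_i,\beta_i)\to\beta_i,\quad g(w,r_{i+1})\to\beta_i.
\]
The final state is $r_0$. The global constraints are $r_i\approx r_i$ and $\kappa_i\napprox\kappa_i$ for $i<k$. There are no brother tests, and the automaton has size polynomial in $k$.

Let an accepting run have $n_i$ positions in state $r_i$, where $i<k$. They carry a common term, consisting of $e$ above a binary tree of symbols $f$ whose leaves are labelled $g$. In each of the $n_i$ occurrences, every branch of this tree meets $\kappa_i$. By the key, different occurrences use different nodes of the branch. Every branch thus has at least $n_i$ nodes labelled $f$, and $n_{i+1}\ge2^{n_i}$. Since $n_0=1$, the accepted term has size at least $\exp_k(1)$.

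To see that some term is accepted, put $n_0=1$, $n_{i+1}=n_i2^{n_i}$, and $u_k=z$. Let $u_i$ consist of $e$ above the complete $f$-tree of depth $n_i$ whose leaves are the terms $g(e^j(z),u_{i+1})$ for $1\le j\le2^{n_i}$. The nodes of this tree carry different terms. Number the $n_i$ occurrences of $u_i$ in $u_0$ from $0$. In occurrence $j$, use $\kappa_i$ at depth $j$ of the $f$-tree, with $\alpha_i$ above and $\beta_i$ below. This is an accepting run on $u_0$.
\end{example}

\section{Discussion and conclusions}
Emptiness for tree automata with global and brother constraints is \ACK-complete, so it has no primitive recursive decision procedure. The proof of the upper bound dispenses with Higman's lemma. The stock of representatives limits the number of subterms of each height, and the remaining arguments compare single vectors. For normalized automata with a fixed number of states, the resulting bound is primitive recursive.

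Equality tests between brothers are essential to the lower bound: by Theorem~\ref{thm:tower}, emptiness is primitive recursive without them. We have not determined the exact complexity of that subclass. Example~\ref{ex:tower} shows that its smallest accepted terms can be nonelementary, but it does not prove \TOWER-hardness. Finally, the automata of~\cite{B13} may compare terms modulo a flat equational theory. Our lower bound applies to that extension, whereas our upper bound uses injectivity of the constructors and does not cover it.

\end{document}
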